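# A short proof of minimax optimality in functional linear instrumental regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johannes (2016) showed that a two-stage thresholded Fourier estimator is minimax rate optimal in functional linear instrumental regression under second order stationarity. We give a short, self-contained proof. The upper bound follows from one deterministic inequality for a thresholded ratio and from the fourth moment of a sample mean. The estimator, the threshold and the general link condition are unchanged. The proof needs 8 moments of the regressor, instrument and error, where the original needs 32, 32 and 16. We also prove the matching lower bound, with a better constant.

## 1. The theorem

### Setting

We use the setting of [J16]. We observe $n$ independent copies of $(Y,X,W)$, where

$$Y=\int_0^1\beta(t)X(t)\,dt+\sigma U,\qquad E[UW(t)]=0\quad(t\in[0,1]).$$

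Here $\sigma>0$, $EU=0$ and $EU^2=1$. The random functions $X$ and $W$ are real, centred and jointly second order stationary.

Write $f_k=\int_0^1f(t)e^{-2\pi ikt}dt$ for $k\in\mathbb Z$, and put

$$\gamma_k=1+(2\pi k)^2,\qquad \|f\|_\nu^2=\sum_k\gamma_k^\nu|f_k|^2,\qquad \|f\|=\|f\|_0,$$

$$x_k=E|X_k|^2,\qquad w_k=E|W_k|^2,\qquad c_k=E[\overline{X_k}W_k],\qquad \lambda_k=|c_k|^2/w_k .$$

As in [J16, (2.4)–(2.6)], the cross-covariance operator is diagonal in the Fourier basis and injective:

$$E[\overline{X_j}W_k]=0\quad(j\ne k),\qquad c_k\neq0. \tag{1}$$

(In [J16] diagonality is deduced from stationarity, which must be understood periodically for that step. Without diagonality the estimator below is in general inconsistent.) By Cauchy–Schwarz, $\lambda_k\le x_k$.

Fix $0\le\nu<p$. Let $\kappa$ be an *index function* on $(0,1]$, that is, continuous and strictly increasing with $\kappa(0+)=0$. As in [J16], the numbers $u_k=\kappa^{-1}(\gamma_k^{\nu-p})$ are assumed to be defined. They decrease strictly in $|k|$.

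Fix $\rho>0$, constants $d,\eta,\tau,\Lambda\ge1$, and $m,l\in\mathbb N$. Let $\mathcal P$ be the class of models as above that satisfy, for all $k$,

$$\|\beta\|_p^2\le\rho,\qquad E\|X\|^2\le\Lambda,\qquad E\|W\|^2\le\Lambda,\qquad \lambda_k\le\tau w_k,$$

$$E|X_k/\sqrt{x_k}|^m\le\eta,\qquad E|W_k/\sqrt{w_k}|^m\le\eta,\qquad E|U|^l\le\eta,$$

$$\frac{u_k}{d}\le\frac{\lambda_k}{\gamma_k^\nu\lambda_+}\le d\,u_k,\qquad\text{where }\lambda_+=1\vee\max_j\lambda_j .$$

The last line is the link condition [J16, (3.3)] with $\kappa^{-1}$ applied to it. Since $1\le\lambda_+\le\Lambda$, it gives

$$u_k/d\le\lambda_k/\gamma_k^\nu\le d\Lambda u_k. \tag{2}$$

As in [J16, (3.5)], let $K=K(n)\in\mathbb N$ and $\Delta\ge1$ be such that

$$\frac r\Delta\le\sum_{|k|\le K}\frac1{nu_k}\le\Delta r,\qquad\text{where }\ \delta=u_K,\quad r=\kappa(\delta)=\gamma_K^{\nu-p}. \tag{3}$$

In the notation of [J16], $K=k^*$, $\delta=\delta^*$, and the rate is $r=\kappa(\delta^*)$. For example, $\lambda_k\asymp\gamma_k^{-a}$ gives $r\asymp n^{-2(p-\nu)/(2p+2a+1)}$.

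### The estimator

Let $\mathbb P_n$ denote the sample mean, and put

$$\hat w_k=\mathbb P_n|W_k|^2,\qquad \hat c_k=\mathbb P_n[\overline{X_k}W_k],\qquad \hat h_k=\mathbb P_n[YW_k].$$

For a threshold $\alpha>0$, the estimator $\hat\beta$ of [J16, (2.13)–(2.16)] has Fourier coefficients $(\hat g_k/\hat\lambda_k)\mathbf 1\{\hat\lambda_k\ge\alpha\gamma_k^\nu\}$, where

$$\hat g_k=\frac{\overline{\hat c_k}\,\hat h_k}{\hat w_k}\mathbf 1\{\hat w_k\ge\alpha\},\qquad \hat\lambda_k=\frac{|\hat c_k|^2}{\hat w_k}\mathbf 1\{\hat w_k\ge\alpha\}.$$

After cancellation,

$$\hat\beta_k=\begin{cases}\hat h_k/\hat c_k&\text{if }\hat w_k\ge\alpha\text{ and }|\hat c_k|^2\ge\alpha\gamma_k^\nu\hat w_k,\\ 0&\text{otherwise.}\end{cases} \tag{4}$$

### Statement

**Theorem.**

**(a) Upper bound.** *Let $m,l\ge8$ and $\alpha=8d\Lambda\delta$. Suppose that $\kappa(t)/\kappa(t/q)=O(1)$ as $t\to0$, for each $q\ge1$. Then*

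$$\sup_{\mathcal P}E\|\hat\beta-\beta\|_\nu^2\le(D+144)\,\eta\,d\,\Delta\,(\sigma^2+\rho\Lambda)\,(1+\Delta r)\,r,$$

*where the constant*

$$D=\sup_{0<t\le\kappa^{-1}(1)}\frac{\kappa(t)}{\kappa\big(t/(48\tau d^2\Lambda)\big)}$$

*is finite and depends only on $\kappa,d,\tau,\Lambda$.*

**(b) Lower bound.** *Let $m$, $l$ and $\kappa$ be arbitrary. Suppose that $\mathcal P$ is nonempty and $\eta\ge E|N(0,1)|^l$. Then, with the infimum taken over all estimators,*

$$\inf_{\tilde\beta}\sup_{\mathcal P}E\|\tilde\beta-\beta\|_\nu^2\ge\frac1e\min\Big\{\frac{\sigma^2}{d\Delta\Lambda},\,\rho\Big\}\,r .$$

### Previous results

The best previous results for this problem are Theorems 3.2 and 3.3 of Johannes [J16].

- Theorem 3.3 assumes $m\ge32$ and $l\ge16$, with the same threshold and the same growth condition on $\kappa$. Its upper bound is $C\eta d\Delta(\sigma^2+\rho\Lambda)(1+\Delta\Lambda r)^4r$ with $C=C(\kappa,d,\tau,\Lambda)$. Part (a) implies it.
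- Theorem 3.2 states the lower bound $\frac14\min\{\sigma^2/(d\Delta),\rho/2\}\,r/\Lambda$ for sufficiently large $\eta$, the class being tacitly nonempty. Part (b) implies it.

I know of no other proof of these theorems. The exogenous analogue [J09] uses 16 moments and an estimator with an additional deterministic frequency cut-off. Florens and Van Bellegem [FV15] obtain rates for a different, penalised estimator. Dorn, Birke and Jentsch [DBJ22] record the form (4) and use it to test exogeneity, citing [J16] for consistency.

### What is new

The proof of the upper bound in [J16] introduces an auxiliary random approximation of $\beta$ and estimates four sums. It rests on ten moment and tail bounds (Lemmas A.1–A.3), which use a cited moment inequality for sample means up to order 16. Dependent numerators, denominators and indicators are separated by repeated use of Cauchy–Schwarz, and this is what raises the number of moments.

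Here we dominate all three sampling errors at a frequency by one number $\varepsilon$. We then bound the loss by a polynomial of degree four in $\varepsilon$ *before taking any expectation*. This deterministic lemma is the new step. After it, the only probabilistic estimate needed is $E\varepsilon^4\le144\eta/n^2$. The proof uses no tail probabilities, no expectations of random quotients and no auxiliary approximation.

Deterministic bounds for thresholded coefficients are familiar from wavelet estimation [DJ96], and thresholding an estimated denominator appears in [N97]. Our final use of the link condition follows [J16].

The lower bound uses Assouad's method [A83], as do [J09] and [J16]. We apply it to a design built from random signs, for which the Hellinger affinity is explicit.

## 2. A deterministic lemma

The lemma concerns one frequency, with $b=\beta_k$ and $g=\gamma_k^\nu$.

**Lemma.** *Let $\alpha,s,w,x>0$, $g,\tau\ge1$ and $b,c\in\mathbb C$ with $c\neq0$. Put $\lambda=|c|^2/w$ and suppose that*

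$$\lambda\le x,\qquad\lambda\le\tau w,\qquad x|b|^2\le s^2 .$$

*Let $\hat w,\varepsilon\ge0$ and $\hat c,\hat h\in\mathbb C$ satisfy*

$$|\hat w-w|\le w\varepsilon,\qquad|\hat c-c|^2\le xw\varepsilon^2,\qquad|\hat h-b\hat c|^2\le s^2w\varepsilon^2. \tag{5}$$

*Put $\hat b=\hat h/\hat c$ if $\hat w\ge\alpha$ and $|\hat c|^2\ge\alpha g\hat w$ (the coefficient is "kept"), and $\hat b=0$ otherwise (it is "dropped"). Then*

$$g|\hat b-b|^2\le\underbrace{g|b|^2\,\mathbf 1\{\lambda<6\tau\alpha g\}}_{A_1}+\underbrace{\frac{4s^2g\,\varepsilon^2}{\lambda}\,\mathbf 1\{8\lambda>\alpha g\}}_{A_2}+\underbrace{\frac{16s^2(x+w)\,\varepsilon^4}{\alpha^2}}_{A_3}.$$

**Proof.** Write $L=g|\hat b-b|^2$.

*Suppose the coefficient is dropped,* so that $L=g|b|^2$. If $\lambda<6\tau\alpha g$, then $L=A_1$. So let $\lambda\ge6\tau\alpha g$.

We claim that $4x\varepsilon^2>\lambda$. Otherwise $\varepsilon\le1/2$, because $\lambda\le x$, and $|\hat c-c|\le|c|/2$ by (5). It would follow that

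$$\hat w\ge\frac w2\ge\frac\lambda{2\tau}\ge\alpha,\qquad\frac{|\hat c|^2}{\hat w}\ge\frac{|c|^2/4}{3w/2}=\frac\lambda6\ge\alpha g,$$

so the coefficient would be kept. This proves the claim, and hence $L\le g|b|^2\cdot4x\varepsilon^2/\lambda\le A_2$.

*Suppose the coefficient is kept.* Then (5) gives $L\le gs^2w\varepsilon^2/|\hat c|^2$. There are three cases. In the last two, $\hat w\ge w/2$ and therefore $|\hat c|^2\ge\alpha gw/2$.

1. Let $\varepsilon>1/2$. The two thresholds give $|\hat c|^2\ge\alpha^2g$, so
$$L\le\frac{s^2w\varepsilon^2}{\alpha^2}\le\frac{4s^2w\varepsilon^4}{\alpha^2}\le A_3 .$$

2. Let $\varepsilon\le1/2$ and $|\hat c-c|\ge|\hat c|/2$. Then $4xw\varepsilon^2\ge|\hat c|^2$, so
$$L\le\frac{gs^2w\varepsilon^2}{|\hat c|^2}\cdot\frac{4xw\varepsilon^2}{|\hat c|^2}\le\frac{16s^2x\varepsilon^4}{\alpha^2g}\le A_3 .$$

3. Let $\varepsilon\le1/2$ and $|\hat c-c|<|\hat c|/2$. Then $|\hat c|/2<|c|<2|\hat c|$. The left inequality gives $8\lambda>2|\hat c|^2/w\ge\alpha g$. The right one gives $L\le4gs^2\varepsilon^2/\lambda$. Hence $L\le A_2$. ∎

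The factor $x+w$ in $A_3$ is summable over frequencies. This is what controls the infinitely many coefficients that might be kept by mistake.

## 3. Proof of the upper bound

### Step 1. One moment estimate

Fix a model in $\mathcal P$. Since $m,l\ge8$ and $\eta\ge1$, the variables $X_k/\sqrt{x_k}$, $W_k/\sqrt{w_k}$ and $U$ have eighth absolute moments at most $\eta$. Put

$$s=\sigma+\sum_j|\beta_j|\sqrt{x_j},\qquad Z_k=Y-\beta_k\overline{X_k}=\sigma U+\sum_{j\ne k}\beta_j\overline{X_j}.$$

Then $x_k|\beta_k|^2\le s^2$. By Cauchy–Schwarz, $s\le\sigma+\sqrt{\rho\Lambda}$, so $s^2\le2(\sigma^2+\rho\Lambda)$.

By Minkowski's inequality, the series for $Z_k$ converges in $L^8$ and $E|Z_k/s|^8\le\eta$. By (1) and $E[UW_k]=0$, we have $E[Z_kW_k]=0$.

Define

$$\varepsilon_k=\max\Big\{\frac{|\hat w_k-w_k|}{w_k},\ \frac{|\hat c_k-c_k|}{\sqrt{x_kw_k}},\ \frac{|\hat h_k-\beta_k\hat c_k|}{s\sqrt{w_k}}\Big\},$$

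so that (5) holds at frequency $k$. The three entries equal $|\mathbb P_nQ-EQ|$ for

$$Q=\frac{\overline{W_k}}{\sqrt{w_k}}\cdot\frac{W_k}{\sqrt{w_k}},\qquad Q=\frac{\overline{X_k}}{\sqrt{x_k}}\cdot\frac{W_k}{\sqrt{w_k}},\qquad Q=\frac{Z_k}{s}\cdot\frac{W_k}{\sqrt{w_k}},$$

respectively. In each case $E|Q|^4\le\eta$ by Cauchy–Schwarz, so $V=Q-EQ$ satisfies $E|V|^4\le16\eta$.

Expand $E|V_1+\dots+V_n|^4$ for independent copies of $V$. A term vanishes if some index occurs in it exactly once. At most $3n^2$ terms remain, each of modulus at most $E|V|^4$. Hence $E|\mathbb P_nQ-EQ|^4\le48\eta/n^2$. Adding the three bounds gives

$$E\varepsilon_k^4\le\frac{144\eta}{n^2},\qquad\text{and so}\qquad E\varepsilon_k^2\le\frac{12\sqrt\eta}{n}.$$

### Step 2. Sum the lemma

Apply the lemma to (4) at each frequency, take expectations and sum. Since $\sum_k(x_k+w_k)\le2\Lambda$, we obtain

$$E\|\hat\beta-\beta\|_\nu^2\le\sum_{k:\,\lambda_k<6\tau\alpha\gamma_k^\nu}\gamma_k^\nu|\beta_k|^2\;+\;48\sqrt\eta\,s^2\sum_{k:\,8\lambda_k>\alpha\gamma_k^\nu}\frac{\gamma_k^\nu}{n\lambda_k}\;+\;\frac{4608\,\eta s^2\Lambda}{(n\alpha)^2}. \tag{6}$$

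This inequality holds for every $n$ and every $\alpha>0$, and it does not use the link condition.

### Step 3. Insert $\alpha=8d\Lambda\delta$

*First term.* Put $q=48\tau d^2\Lambda$. The ratio $\kappa(t)/\kappa(t/q)$ is continuous on $(0,\kappa^{-1}(1)]$ and bounded near $0$, so $D<\infty$. If $\lambda_k<6\tau\alpha\gamma_k^\nu$, then (2) gives $u_k<q\delta$. Therefore

$$\gamma_k^{\nu-p}=\kappa(u_k)\le D\kappa(u_k/q)\le Dr .$$

The first term is thus at most $Dr\|\beta\|_p^2\le D\rho r$.

*Second term.* If $8\lambda_k>\alpha\gamma_k^\nu$, then (2) gives $u_k>\delta=u_K$, so $|k|<K$. By (2) and (3), the sum is at most $\sum_{|k|\le K}d/(nu_k)\le d\Delta r$.

*Third term.* The summand $k=K$ in (3) gives $1/(n\delta)\le\Delta r$. So the third term is at most $72\eta s^2(\Delta r)^2$.

Adding these bounds and using $s^2\le2(\sigma^2+\rho\Lambda)$, we get

$$E\|\hat\beta-\beta\|_\nu^2\le D\rho r+144\,\eta d\Delta\,(\sigma^2+\rho\Lambda)(1+\Delta r)\,r .$$

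Since $\eta,d,\Delta,\Lambda\ge1$, this proves (a). ∎

## 4. Proof of the lower bound

### The design

Take the sequence $(\lambda_k)$ of any member of $\mathcal P$. It satisfies $\sum_k\lambda_k\le\Lambda$, and $\lambda_{-k}=\lambda_k$ because the random functions are real.

We use the real orthonormal basis given by $\psi_0=1$ and, for $k\ge1$, by $\psi_k(t)=\sqrt2\cos2\pi kt$ and $\psi_{-k}(t)=\sqrt2\sin2\pi kt$. Since $\gamma_{-k}=\gamma_k$, we have $\|f\|_\nu^2=\sum_k\gamma_k^\nu|\langle f,\psi_k\rangle|^2$, and likewise for $\|f\|_p^2$.

Let $(\xi_k)$ be independent uniform signs, let $U\sim N(0,1)$ be independent of them, and set

$$X=W=\sum_k\sqrt{\lambda_k}\,\xi_k\psi_k .$$

This process is centred and stationary, with covariance $E[X(t)X(t')]=\sum_k\lambda_k\cos2\pi k(t-t')$. Hence (1) holds with $x_k=w_k=c_k=\lambda_k$. In particular, the sequence $(\lambda_k)$ is unchanged, $\lambda_k\le\tau w_k$, and $E\|X\|^2\le\Lambda$.

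Moreover, $X_0=\sqrt{\lambda_0}\,\xi_0$ and $X_{\pm k}=\sqrt{\lambda_k/2}\,(\xi_k\mp i\xi_{-k})$ for $k\ge1$. So $|X_k|^2=\lambda_k$, and the moment conditions on $X$ and $W$ hold. The one on $U$ holds by the assumption on $\eta$. Thus every real $\beta$ with $\|\beta\|_p^2\le\rho$ gives a model in $\mathcal P$.

### The hypotheses

Put

$$S=\sum_{|k|\le K}\frac{\gamma_k^\nu}{n\lambda_k},\qquad\zeta=\min\Big\{\sigma^2,\frac{\rho r}S\Big\},\qquad b_k=\sqrt{\frac{\zeta}{n\lambda_k}} .$$

For $\theta\in\{-1,1\}^{2K+1}$ let $\beta_\theta=\sum_{|k|\le K}\theta_kb_k\psi_k$. These slopes are admissible, because

$$\|\beta_\theta\|_p^2\le\gamma_K^{p-\nu}\zeta S=\zeta S/r\le\rho .$$

Let $f_\theta$ be the density of the sample under $\beta_\theta$, with respect to the law of the design times Lebesgue measure on $\mathbb R^n$. Suppose $\theta$ and $\theta'$ differ only in coordinate $k$. Given the design, the responses are independent normal variables with variance $\sigma^2$. Their means under $\theta$ and $\theta'$ differ by $\pm2b_k\sqrt{\lambda_k}$.

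The Hellinger affinity of $N(\mu,\sigma^2)$ and $N(\mu',\sigma^2)$ is $\exp(-(\mu-\mu')^2/(8\sigma^2))$. Therefore

$$\int\sqrt{f_\theta f_{\theta'}}=\exp\Big(-\frac{nb_k^2\lambda_k}{2\sigma^2}\Big)=\exp\Big(-\frac{\zeta}{2\sigma^2}\Big)\ge e^{-1/2}.$$

### The risk

Given an estimator $\tilde\beta$, put $T_k=\langle\tilde\beta,\psi_k\rangle$ and $R_k(\theta)=E_\theta|T_k-\theta_kb_k|^2$. Multiply the inequality

$$2b_k\le|T_k-\theta_kb_k|+|T_k-\theta'_kb_k|$$

by $\sqrt{f_\theta f_{\theta'}}$, integrate, and apply Cauchy–Schwarz. This gives $2b_ke^{-1/2}\le\sqrt{R_k(\theta)}+\sqrt{R_k(\theta')}$, and hence

$$\tfrac12\big(R_k(\theta)+R_k(\theta')\big)\ge b_k^2/e .$$

Averaging over $\theta$ and summing over $k$ with weights $\gamma_k^\nu$ yields

$$\max_\theta E_\theta\|\tilde\beta-\beta_\theta\|_\nu^2\ge\frac1e\sum_{|k|\le K}\gamma_k^\nu b_k^2=\frac{\zeta S}e=\frac1e\min\{\sigma^2S,\rho r\}.$$

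Finally, (2) and (3) give $S\ge r/(d\Lambda\Delta)$. This proves (b). ∎

## References

The references are given for credit and comparison. The proofs above use no result from them.

- **[A83]** P. Assouad, Deux remarques sur l'estimation, *C. R. Acad. Sci. Paris Sér. I* 296 (1983), 1021–1024.
- **[DBJ22]** M. Dorn, M. Birke and C. Jentsch, Testing exogeneity in the functional linear regression model, arXiv:2208.06842 (2022).
- **[DJ96]** B. Delyon and A. Juditsky, On minimax wavelet estimators, *Appl. Comput. Harmon. Anal.* 3 (1996), 215–228.
- **[FV15]** J.-P. Florens and S. Van Bellegem, Instrumental variable estimation in functional linear models, *J. Econometrics* 186 (2015), 465–476.
- **[J09]** J. Johannes, Nonparametric estimation in functional linear models with second order stationary regressors, arXiv:0901.4266 (2009).
- **[J16]** J. Johannes, Functional linear instrumental regression under second order stationarity, arXiv:1603.01649 (2016).
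- **[N97]** M. H. Neumann, On the effect of estimating the error density in nonparametric deconvolution, *J. Nonparametr. Statist.* 7 (1997), 307–330.
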